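\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\half}{\tfrac12}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Explicit Classification of Non-Radial Minimal Cubic Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all irreducible cubic forms that define a minimal cone and are not radial. Up to congruence and unused variables there are exactly three, in dimensions $8$, $14$ and $26$. They disprove Tkachev's radiality conjecture. We also prove that every irreducible minimal cubic is harmonic, and that Cartan's four cubics are the only ones with no real singular point outside the origin.
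\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns irreducible real cubic forms $N$ on a Euclidean space whose zero set is a minimal cone. As observed by Hsiang \cite{Hsiang}, minimality means that
\begin{equation}\label{eq:pde}
\nabla^2N(\nabla N,\nabla N)-|\nabla N|^2\Delta N=\half P\,N
\end{equation}
for some quadratic form $P$, the \emph{weight}. The cubic is \emph{radial} if $P$ is a multiple of $|x|^2$. Radial cubics have a developed theory, based on Clifford systems and cubic Jordan algebras \cite{TkCliff,TkClass,NTV,FT1,FT2}, and are known to be harmonic \cite{TkClass}. For a general weight, the only classification we know of is in dimension four \cite{Perdomo,Wang}. In 2010 Tkachev conjectured that every irreducible minimal cubic is radial \cite[Sec.~6]{TkCliff}. In the same place he raised the problem of non-singular minimal cubics, noting that Cartan's \cite{Cartan} are the only non-singular ones among his examples. He also asked whether an irreducible minimal cubic can fail to be harmonic \cite[remark after Thm.~1]{TkClass}. We settle these three questions in all dimensions. The enumeration of the radial cubics is a separate problem, which we do not treat.

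Our strategy resembles that of the orbit classification of Borsten, Duff, Ferrara, Marrani and Rubens \cite{BDFMR}, which builds on Krutelevich \cite{Krut} and Shukuzawa \cite{Shuk}. Elements are sorted by a rank defined through the quadratic adjoint. The problem is reduced to a small subalgebra on which the cubic norm factorises, and the remaining cases are separated by the signature of a covariant quadratic form. Here the norm itself is the unknown and no large group acts, so extremal arguments replace the group transformations of \cite{BDFMR}. The algebra of a minimal cubic, its Peirce rules and the expansion about a singular point are due, in the radial case, to Tkachev \cite{TkClass,NTV}.

Section~\ref{sec:alg} sets up the algebra, constructs the three new cubics (Theorem~\ref{thm:new}) and derives a reduced form. Section~\ref{sec:binary} obtains canonical forms when there is a suitable two-dimensional subalgebra. Section~\ref{sec:class} reduces the general case to this one, according to whether rank 1 elements are present or not. The main result is Theorem~\ref{thm:main}.

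\section{The Algebra of a Minimal Cubic}\label{sec:alg}

\subsection{Construction}

Let $N$ be a cubic form on a Euclidean space $V$. Define a commutative product by $\ip{xy}{z}=\partial_x\partial_y\partial_zN$, and put $L_xy=xy$ and $x^3=xx^2$. Then $x^2=2\nabla N$, $\ip{x^2}{x}=6N$, and $L_x$ is the Hessian of $N$ at $x$. For a Euclidean cubic Jordan algebra this is the product $x\times y$, with $x^2=2x^\sharp$. We identify quadratic forms with symmetric operators, so that $P(x)=\ip{Px}{x}$, and extend all products $\C$-bilinearly. We write $\{X,Y\}=XY+YX$, $[XXY]=X^2Y+XYX+YX^2$ and $u\odot v=\half(u\otimes v+v\otimes u)$.

\begin{definition}[Minimal cubic]
The cubic $N$ is \emph{quasi-minimal} if there are a linear form $\ell(x)=\ip bx$ and a quadratic form $P$ such that
\begin{equation}\label{eq:main}
3\big(\ip{x^2}{x^3}-\ell(x)\ip{x^2}{x^2}\big)=P(x)\ip{x^2}{x}.
\end{equation}
It is \emph{minimal} if this holds with $\ell=\Delta N=\Tr L_x$, which is \eqref{eq:pde}. It is \emph{essential} if $L_x\ne0$ for all $x\neq0$. Two cubics are \emph{congruent} if they differ by an isometry and a non-zero factor.
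\end{definition}

Quasi-minimality passes to subalgebras. Every minimal cubic arises from an essential one by adjoining unused variables.

\begin{definition}[Rank]
A non-zero $x\in V$ has rank 1 if $x^2=0$, rank 2 if $N(x)=0$ and $x^2\ne0$, and rank 3 if $N(x)\ne0$.
\end{definition}

Thus the rank 1 elements are the real singular points of the cone. A non-zero cubic without rank 2 elements is the cube of a linear form. Indeed, on each line parallel to a fixed rank 3 element all its real roots are multiple, so it has a triple root there. In particular an irreducible cubic has rank 2 elements, and any open set of them is Zariski dense in its zero set.

Differentiating \eqref{eq:main} once and twice gives
\begin{gather}
4xx^3+x^2x^2-4\ell(x)x^3-\ip{x^2}{x^2}b=P(x)x^2+4N(x)Px,\label{eq:V}\\
\begin{split}
4L_x^3+2\{L_x,L_{x^2}\}+2L_{x^3}-\ell(x)(4L_x^2+2L_{x^2})-4b\odot x^3\qquad\\
=P(x)L_x+2N(x)P+2Px\odot x^2.
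\end{split}\label{eq:M}
\end{gather}
By \eqref{eq:V}, a subalgebra $\A$ containing a rank 2 element satisfies $b\in\A$ and $P\A\subset\A$.

\begin{lemma}\label{lem:sub}
Let $\A$ be a subalgebra with $b\in\A$ and $P\A\subset\A$, and let $a\in\A\otimes\C$. Suppose $u_1,u_2,u_3\in\A^\perp$ satisfy $au_j=\lambda_ju_j$, $a^2u_j=\lambda_j'u_j$ and $\ip{u_1u_2}{u_3}\ne0$. Then
\begin{equation}\label{eq:F}
2\Big(\sum\lambda_j\Big)^2+2\sum\lambda_j^2+2\sum\lambda'_j-4\ell(a)\sum\lambda_j=P(a).
\end{equation}
Moreover, for all $u\in\A^\perp$,
\begin{equation}\label{eq:Q}
\ip{au^2}{u^2}+4\ip{(au)u}{u^2}-\ell(a)|u^2|^2=P(u)\ip{au}{u}.
\end{equation}
\end{lemma}
\begin{proof}
Put $x=a+u$ in \eqref{eq:main}. The terms of degree four in $u$ give \eqref{eq:Q}. Those of degree three give
$\ip{(4L_a^2+2L_{a^2}-4\ell(a)L_a)u}{u^2}+4\ip{(au)^2}{u}=\frac13P(a)\ip{u^2}{u}$, and \eqref{eq:F} follows by polarisation.
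\end{proof}

\subsection{Three Non-Radial Cubics}

Let $\mathbb A$ be the real normed division algebra of dimension $d$, and let $S$ range over the traceless Hermitian $3\times3$ matrices over $\mathbb A$, with $|S|^2=\Tr S^2$. \emph{Cartan's cubics} are $\det S=\frac13\Tr S^3$, for $d=1,2,4,8$. They are minimal and radial, and have no rank 1 elements \cite{Cartan,TkClass}.

\begin{theorem}\label{thm:new}
For $d=1,2,4$ the cubic
\begin{equation}\label{eq:Nd}
N_d(S,a)=\det S+\tfrac16\,a^*Sa,\qquad a\in\mathbb A^3,\qquad |(S,a)|^2=|S|^2+|a|^2,
\end{equation}
on $\R^{6d+2}$ is irreducible, harmonic and minimal, with $\half P=|S|^2+\frac7{27}|a|^2$. It is essential and has rank 1 elements.
\end{theorem}
\begin{proof}
Put $\delta=\det S$ and $\mu=a^*Sa$, and consider $N=\delta+c\mu$. This is harmonic because $\Tr S=0$. Its gradient is $(G,g)$, where
\[
G=S^2-\tfrac13|S|^2+c\big(aa^*-\tfrac13|a|^2\big),\qquad g=2cSa.
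\]
We have $\nabla^2N(\nabla N,\nabla N)=2\Tr(GSG)+4c\ip{a}{Gg}+2c\ip{g}{Sg}$. The identity $S^3=\half|S|^2S+\delta$ gives
\begin{align*}
2\Tr(GSG)&=|S|^2\delta+\tfrac23c|S|^2\mu+\tfrac23c^2|a|^2\mu,\\
4c\ip a{Gg}&=8c^2\big(\tfrac16|S|^2\mu+|a|^2\delta+\tfrac23c|a|^2\mu\big),\\
2c\ip g{Sg}&=8c^3\big(\half|S|^2\mu+|a|^2\delta\big).
\end{align*}
The sum is
\[
\big(|S|^2+8c^2(1+c)|a|^2\big)N+\tfrac13c(2c+1)(6c-1)\big(|S|^2-2c|a|^2\big)\mu,
\]
and $c=\frac16$ yields the stated weight. The connected group of unitary $3\times3$ matrices over $\mathbb A$ preserves $N_d$ and fixes no non-zero vector. It would fix any real linear factor, so $N_d$ is irreducible. An unused direction would lie in the kernel of $P$, so $N_d$ is essential. Finally, $G=g=0$ at $S=\diag(1,-1,0)$, $a=(0,0,\sqrt6)$.
\end{proof}

Since $P$ is positive definite and not scalar, this already disproves the radiality conjecture. The rest of the paper shows that there are no further counterexamples.

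\subsection{The Reduced Form}\label{sec:red}

In this subsection $N$ is only assumed quasi-minimal.

\begin{definition}[Critical element]
A unit vector $y$ of rank 2 is \emph{critical} if $y^3\in\spn\{y,y^2\}$. Equivalently, it is a critical point of $|x^2|$ on the set of unit zeros of $N$.
\end{definition}

Let $y$ be critical, and scale $N$ so that $\nu=y^2$ is a unit vector. Put $T=\{y,\nu\}^\perp$. Evaluating \eqref{eq:main} and \eqref{eq:V} at $y$ gives the \emph{reduced form}
\begin{equation}\label{eq:red}
y^2=\nu,\qquad y\nu=y+\epsilon\nu,\qquad \nu^2=\epsilon y+3\gamma\nu+\eta,\qquad b=\nu^2-\kappa\nu,
\end{equation}
with $\epsilon=\ell(y)$, $\gamma,\kappa\in\R$ and $\eta\in T$. For $u,v\in T$ let $Bv$, $Lv$, $P_Tv$ and $u*v=C_uv$ be the $T$-components of $yv$, $\nu v$, $Pv$ and $uv$. Let $\cS_k$ be the span of the vectors $X\eta$, where $X$ is a word in $B$ and $L$ containing $L$ at most $k$ times.

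\begin{lemma}\label{lem:red}
\emph{(i)} In the reduced form,
\begin{align}
2\{B,L\}&=(2+\kappa)B+4\epsilon B^2-4B^3,\label{eq:R1}\\
P_T&=4[BBL]+(8-4\ell(\nu))B^2+4L^2+\kappa L+2C_\eta-(4+3\kappa)\epsilon B,\label{eq:R2}\\
Py&=(4+\kappa)y+\tfrac32(2+\kappa)\epsilon\nu+2B\eta,\label{eq:R3}\\
\ip{B\eta}{\eta}&=(1+\kappa)\epsilon(\epsilon^2-4\gamma)-\epsilon|\eta|^2.\label{eq:R4}
\end{align}
In particular $L$ commutes with $B^2$ and preserves $\ker B$.

\emph{(ii)} If $\epsilon\ne0$ and $B\eta=0$, then $\spn\{y,\nu,\eta\}$ is a subalgebra.

\emph{(iii)} If $\epsilon=0$ and $\theta=\frac14(4+3\kappa-2\gamma)$, then
\begin{equation}\label{eq:R5}
B^3\eta=\theta B\eta,\qquad (P\nu)_T\in\cS_1,\qquad \eta*\eta+4L^2\eta\in\cS_1.
\end{equation}
Modulo operators with image in $\cS_1$,
\begin{gather}
2C_{B\eta}+2\{B,C_\eta\}+4[LLB]+(4+4\kappa-6\gamma)\{B,L\}\equiv(2\gamma+5\gamma\kappa+2|\eta|^2)B,\label{eq:R6}\\
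\begin{split}
C_{L\eta}+\{L,C_\eta\}+(\kappa-\gamma)C_\eta+2L(L-1)(L+1+\kappa-\gamma)\qquad\\
\equiv2\gamma\big([BBL]+(2+\kappa-3\gamma)B^2\big).
\end{split}\label{eq:R7}
\end{gather}
For $u,v\in T$,
\begin{equation}\label{eq:R8}
\begin{split}
&2\big(B^2u*v+Bu*Bv+u*B^2v+B(Bu*v+u*Bv)\big)\\
&\qquad+Lu*v+u*Lv+\big(2B^2+L-2-\half\kappa\big)(u*v)=\partial_u\partial_v\nabla\Theta,
\end{split}
\end{equation}
where $\Theta(v)=\ip\eta v|Bv|^2+\ip{B\eta}v\ip{Bv}v$.
\end{lemma}
\begin{proof}
Put $a=sy+t\nu$, $\Gamma=sB+tL$, $\xi=2st+\epsilon t^2$ and $\tau=s^2+2\epsilon st+3\gamma t^2$. For $v\in T$,
\begin{gather*}
2N(a)=t(s^2+\epsilon st+\gamma t^2),\qquad av=\Gamma v+t\ip\eta v\nu,\qquad a^2=\xi y+\tau\nu+t^2\eta,\\
a^3=(s\tau+t\xi+\epsilon t\tau)y+\big(s\xi+\epsilon(s\tau+t\xi)+3\gamma t\tau+t^3|\eta|^2\big)\nu+t(\tau+t\Gamma)\eta .
\end{gather*}
At $x=a$ and $t=1$, equation \eqref{eq:main} reads
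\[
2(s+\epsilon)\xi\tau+\kappa\tau^2+(1-\ell(a))\xi^2+\ip{(2\tau+\Gamma-\ell(a))\eta}{\eta}=P(a)(s^2+\epsilon s+\gamma).
\]
Divide the left side by $s^2+\epsilon s+\gamma$. The coefficient of $s$ in the remainder gives \eqref{eq:R4}. The quotient gives $P(a)=(4+\kappa)s^2+3(2+\kappa)\epsilon s+P(\nu)$, where
\begin{equation}\label{eq:Pnu}
P(\nu)=4+4\kappa+5\gamma\kappa-4\gamma+2|\eta|^2\qquad\text{if }\epsilon=0 .
\end{equation}
The $T$-component of \eqref{eq:V} at $a$, divided by $t$, is
\[
4t\Gamma^2\eta+4(\tau-t\ell(a))\Gamma\eta+2t(\xi B+\tau L)\eta+t^3\eta*\eta+t\chi\eta=2(s^2+\epsilon st+\gamma t^2)(Pa)_T .
\]
Here $\chi$ is a scalar quadratic form in $s,t$, even in $s$ if $\epsilon=0$. The coefficient of $s^3$ completes \eqref{eq:R3}.

Next restrict the bilinear identity \eqref{eq:M} at $a$ to $T$. The coefficients of $s^3$ and $s^2t$ are \eqref{eq:R1} and \eqref{eq:R2}. For $\epsilon=0$ the coefficient of $st^2$ is \eqref{eq:R6}, and that of $t^3$ is \eqref{eq:R7} once $P_T$ is eliminated by \eqref{eq:R2}.

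Return to the last display. If $B\eta=0$, then modulo $\R\eta$ its coefficients of $s^2t$ and $st^2$ give $(P\nu)_T\equiv3L\eta$ and $8\epsilon L\eta\equiv6\epsilon L\eta$. For $\epsilon\ne0$ we get $L\eta\equiv0$, and then $\eta*\eta\equiv0$ from $t^3$. This is (ii). If $\epsilon=0$, the coefficient of $st^2$ gives $\{B,L\}\eta=(\gamma-1-\kappa)B\eta$. Together with \eqref{eq:R1} and the coefficients of $s^2t$ and $t^3$, this proves \eqref{eq:R5}.

Finally, for $\epsilon=0$ the coefficient of $s^2$ in \eqref{eq:main} at $x=sy+v$ is
\[
\ip{(4B^2+2L-\tfrac13(4+\kappa))v}{v*v}+4\ip{Bv*Bv}{v}=4\Theta(v),
\]
whose polarisation is \eqref{eq:R8}.
\end{proof}

For $\epsilon=0$, on an eigenspace $B^2=\beta>0$ equation \eqref{eq:R1} says that $L=\alpha+L'$, where $\alpha=\frac14(2+\kappa)-\beta$ and $\{B,L'\}=0$. There $L'$ has symmetric spectrum, and
\begin{equation}\label{eq:split}
[LLB]=(3\alpha^2+L'^2)B,\qquad [BBL]=\beta(3\alpha+L').
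\end{equation}

\section{Cubics with a Binary Subalgebra}\label{sec:binary}

\subsection{Explicit Canonical Forms}

\begin{definition}[Binary subalgebra]
A \emph{binary subalgebra} is a two-dimensional subalgebra on which $N$ is a product of three pairwise non-proportional complex linear forms. It is \emph{generic} if none of these forms is isotropic.
\end{definition}

\begin{lemma}\label{lem:iso}
An irreducible minimal cubic with a binary subalgebra has a generic one.
\end{lemma}
\begin{proof}
On a non-generic binary subalgebra $N$ is proportional to $t(s^2+t^2)$ in orthonormal coordinates. So we have a reduced form with $\epsilon=0$, $\eta=0$ and $\gamma=1$. Minimality gives $\Tr L=-1-\kappa$. It suffices to find a unit vector $v$ with $Lv=\lambda v$, $\lambda<0$ and $v^2\in\R\nu$. Then $\spn\{v,\nu\}$ is a subalgebra on which $2N=t(t^2+\lambda s^2)$ has three real factors.

Since $P(\nu)=9\kappa$, rule \eqref{eq:F} for the subalgebra $\R\nu$ is
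\begin{equation}\label{eq:Fiso}
2\Big(\sum\lambda_j\Big)^2+2\sum\lambda_j^2+(4\kappa-6)\sum\lambda_j=9\kappa .
\end{equation}
For $\lambda_1=\lambda_2=\lambda$ it has no real solution $\lambda_3$, and so $v^2\in\R\nu$, whenever
\begin{equation}\label{eq:disc}
(8\lambda+2\kappa-3)^2>3(2\kappa+3)^2 .
\end{equation}
On an eigenspace $B^2=\beta>0$, equations \eqref{eq:R6} and \eqref{eq:split} give $L'^2=k^2$, where $k\ge0$ and $4k^2=2+5\kappa-12\alpha^2-4(2\kappa-1)\alpha$. The part of \eqref{eq:R7} commuting with $B$ then becomes $(2\alpha-1)(2\alpha+\kappa)(2\alpha+\kappa-1)=0$. This leaves three types:
\[
\begin{array}{c|ccc}
&\alpha&4\beta&4k^2\\\hline
\mathrm{I}&1/2&\kappa&\kappa+1\\
\mathrm{II}&-\kappa/2&3\kappa+2&(\kappa+1)(\kappa+2)\\
\mathrm{III}&(1-\kappa)/2&3\kappa&\kappa^2+5\kappa+1
\end{array}
\]
Suppose type II occurs, or type III occurs with $\kappa>1$. Then $8k>2(2\kappa+3)>0$ and $8\alpha+2\kappa-3<0$. Hence the negative eigenvalue $\lambda=\alpha-k$ satisfies \eqref{eq:disc}, and we are done. Assume from now on that neither happens.

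If $\kappa>0$, the remaining types have $\alpha\ge0$. On $\ker B$ the eigenvalues of $L$ lie in $\{0,1,-\kappa\}$ by \eqref{eq:R7}. As $\Tr L<0$, there is a unit $v\in\ker B$ with $Lv=-\kappa v$. By \eqref{eq:R8}, $(4B^2+2L)(v*v)=(4+5\kappa)\,v*v$. All eigenvalues of $4B^2+2L$ are less than $4+3\kappa$, so $v*v=0$ and $v^2\in\R\nu$.

If $\kappa\le0$, then $B=0$. The trace condition forces $\kappa\le-1$ and all eigenvalues of $L$ into $\{0,1\}$. A triple of eigenvectors in $T$ with non-zero product has $2\sum\lambda_j=4+\kappa$ by \eqref{eq:R8}. So $(\sum\lambda_j,\kappa)$ is $(0,-4)$ or $(1,-2)$, and both violate \eqref{eq:Fiso}. Hence $N$ vanishes on $\nu^\perp$, contrary to irreducibility.
\end{proof}

\begin{theorem}\label{thm:binary}
An irreducible essential minimal cubic with a binary subalgebra is harmonic, and is congruent to one of the following:
\begin{enumerate}
\item a radial cubic with a rank 1 element;
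\item one of Cartan's cubics;
\item $N_1$, $N_2$ or $N_4$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:iso} there is a generic binary subalgebra $\A$. Write $N|_\A=l_1l_2l_3$ with $l_1+l_2+l_3=0$, where $l_1$ is real and $l_2,l_3$ are real or conjugate. The formulae below hold together with their cyclic permutations. Put
\[
f_i=\nabla l_i,\qquad c_1=-\ip{f_2}{f_3},\qquad D=c_1c_2+c_2c_3+c_3c_1 .
\]
Then $\ip{f_1}{f_1}=c_2+c_3\ne0$. The number $D$ is the Gram determinant of $f_1,f_2$. It is positive in the real case and negative otherwise. Define $a_1$ by $(l_1,l_2,l_3)(a_1)=(0,-1,1)$. Then
\[
\textstyle\sum a_i=0,\qquad f_1=c_2a_2-c_3a_3,\qquad a_1^2=-2f_1,\qquad \ip{a_1}{a_1}=(c_2+c_3)/D .
\]
Equation \eqref{eq:main} at $a_i$ says that $\ell(a_i)$ is the trace of $L_{a_i}$ on $\A$. Hence $b=-2\sum c_if_i$, and by minimality each $L_a$, $a\in\A$, is traceless on $\A^\perp$. Also $\ell(a_1)=2(c_2-c_3)$ and $a_1^3=4Da_1+\ell(a_1)a_1^2$, and \eqref{eq:V} gives $P(a_1)=12D$.

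\paragraph{Modules:} Let $B_i$ be the restriction of $L_{a_i}$ to $\A^\perp$. Equation \eqref{eq:M} at $a_1$ reads $B_1^3-\ell(a_1)B_1^2-\{B_1,L_{f_1}\}=DB_1$, that is,
\begin{equation}\label{eq:mod}
B_1^3-DB_1=c_3\{B_1,B_2\}-c_2\{B_1,B_3\}.
\end{equation}
So $B_1^2$ commutes with $L_{f_1}$, and hence with all $L_a$, since $a_1,f_1$ is a basis. The same holds for $B_2^2$ and $B_3^2$, and therefore for every $L_a^2$. On an irreducible invariant subspace, $L_a^2$ is thus a scalar quadratic form in $a$. The subspace has dimension two if this form is non-degenerate, and dimension one otherwise.

In dimension two the $B_i$ are traceless and non-zero. So \eqref{eq:mod} gives $B_i^2=D$, hence $\{B_i,B_j\}=-D$ for $i\ne j$, and then $c_1=c_2=c_3$. In dimension one the sum of the three relations gives $B_1B_2B_3=0$. So $L_a=\mu l_i(a)$ for some $i$, and either $\mu=0$ or
\begin{equation}\label{eq:mu}
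\mu^2+2c_i\mu=D .
\end{equation}
Accordingly $\A^\perp=R\oplus O\oplus M_1\oplus M_2\oplus M_3$. Here $R$ collects the two-dimensional summands, $\A$ annihilates $O$, and $M_i$ collects the summands with $L_a=\mu l_i(a)$, $\mu\neq0$. If $D<0$ then $M_2=M_3=0$ by reality. On a summand of $M_1$, equation \eqref{eq:R2} with $B=0$ and $\kappa=-1$ gives, after rescaling,
\begin{equation}\label{eq:Pmu}
P=4(c_2+c_3)\mu^2+2D\mu .
\end{equation}
If $c_1=c_2=c_3$ then $b=0$, and we scale $N$ so that $c_i=1$. In that case $M_i=E_i\oplus G_i$, with $\mu=1$ on $E_i$ and $\mu=-3$ on $G_i$.

\paragraph{Case $R\ne0$:} Here $c_i=1$, $f_1^2=6f_1$ and $P=54$ on $\A$. The eigenvalues $\lambda$ of $L_{f_1}$ on $f_1^\perp$ are
\[
\begin{array}{c|cccccc}
&\R a_1\oplus G_1&G_2\oplus G_3&R&E_1&E_2\oplus E_3&O\\\hline
\lambda&-6&3&\pm3&2&-1&0
\end{array}
\]
By \eqref{eq:M}, $P=\lambda^3+6\lambda^2-9\lambda$, which equals $54$ in the first three columns. Rule \eqref{eq:F} becomes $(3+\sum\lambda_j)^2+\sum\lambda_j^2=63$. As $63$ is not a sum of three squares, $O$ annihilates $V$, so $O=0$. Within the spectrum, the pairs $(2,2)$ and $(2,-3)$ admit no third eigenvalue. The pairs $(2,3)$, $(-1,-1)$ and $(-3,-3)$ admit only $-1$, $-6$ and $-3$ respectively.

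Suppose $v\in E_1$ is a unit vector, and take a unit $r\in R$ with $f_1r=3r$. The rule at $f_1$ gives $v^2=f_1$ and $vr\in E_2\oplus E_3$. The rules at $f_2$ and $f_3$ then give $vr=0$. Now the terms of \eqref{eq:Q} quadratic in each of $v$ and $r$, with $a=f_1$, give $96=150$. Hence every $E_i$ is zero, and $N$ is radial.

Let $z$ maximise $N$ on the unit sphere of the eigenspace $\lambda=-3$. Then $z^2=-\frac32f_1+cz$ with $c\ge0$. Equation \eqref{eq:Q} gives $-27-15c^2=-162$, so $c=3$ and $(f_1+2z)^2=0$. This is alternative 1.

\paragraph{Case $R=0$, allowed products:} Take three vectors in one-dimensional summands, with $\ip{u_1u_2}{u_3}\ne0$. Let $m_i$ be the sum of the values $\mu$ of those lying in $M_i$, and let $n_i$ be the number lying in $M_i\oplus O$. By \eqref{eq:mu}, rule \eqref{eq:F} at $a_1$ becomes
\begin{equation}\label{eq:tri}
(m_3-m_2)^2+2(c_3-c_2)(m_3-m_2)-2(c_2+c_3)m_1=(3+n_1)D .
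\end{equation}
Call this relation and its cyclic permutations $(\mathrm F_1)$, $(\mathrm F_2)$, $(\mathrm F_3)$.

Suppose exactly two of the $M_i$ are represented, so that $D>0$. We may assume that $M_3$ is absent and $M_2$ occurs once. Then $n_1=2$, $n_2=n_3+1$ and $m_2^2+2c_2m_2=D$. From $(\mathrm F_1)$ and $(\mathrm F_2)-(\mathrm F_3)$ we get
\[
c_3m_2+(c_2+c_3)m_1=-2D,\qquad m_1m_2+(c_2-c_3)m_1-c_3m_2=D .
\]
Their sum gives $m_1=-m_2$. Then $c_2m_2=2D$ and $m_2^2=-3D$, which is impossible.

Suppose all three vectors lie in $M_1\oplus O$, with $j$ of them in $O$. Then $(\mathrm F_1)$ gives $m_1\ne0$, so $j\le2$, and $(\mathrm F_2)-(\mathrm F_3)$ gives $c_2=c_3$. Scale $N$ so that both equal $1$. The roots of \eqref{eq:mu} are now $1$ and $-D$, while $(\mathrm F_1)$ and $(\mathrm F_2)$ give $m_1=3-2j$ and $D=\frac43j-2$. As $m_1$ is a sum of $3-j$ roots, we must have $j=0$, $D=-2$ and $\mu=1$ three times. Let $v$ maximise $N$ on the unit sphere of the eigenspace $\mu=1$. Then $v^2=f_1+cv$ with $c>0$, and $P(v)=4$. Equation \eqref{eq:main} at $v$ gives $3(4+c^2)=4$, a contradiction.

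So the three vectors lie one in each $M_i$, and in particular $O=0$. At least two of the $M_i$ are non-zero, since otherwise some $l_i$ divides $N$. Hence $D>0$. The roots of \eqref{eq:mu} for $i=1$ are $-c_1\pm|f_2||f_3|$, of opposite signs, and we split $M_i=M_i^+\oplus M_i^-$ accordingly. Substitution in \eqref{eq:tri} shows that the three signs have product $-1$.

\paragraph{Case $R=0$, dimensions:} Take unit vectors $v_1\in M_1$ and $v_2\in M_2$ with values $\mu_1,\mu_2$, and let $\mu_3$ be the value allowed for their product. The terms of \eqref{eq:Q} quadratic in each, with $a=a_2$, give
\begin{equation}\label{eq:norm}
2(2\mu_1-\mu_3)|v_1v_2|^2=\mu_1\mu_2\big(3D+2c_3\mu_1+2(c_1+c_3)\mu_2\big).
\end{equation}
The same holds with $1$ and $2$ exchanged. If $v_1v_2=0$, these two equations give $\mu_1=-\frac32c_1$, and \eqref{eq:mu} gives $D\le0$. Hence $v_1v_2\neq0$. Multiplication by a non-zero element of $M_1^{\pm}$ therefore maps the two summands of $M_2$ bijectively to the two summands of $M_3$, in an order fixed by the sign.

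It follows that either all six spaces $M_i^\pm$ have the same dimension $d>0$, or each $M_i$ has a single sign and these three spaces have the same dimension $d>0$. Tracelessness on $\A^\perp$ says that the sum of the values $\mu$ over a basis of $M_i$ is independent of $i$. In the first case this sum is $-2dc_i$. In the second it is $d\mu_i$, so the $\mu_i$ are equal and negative, and \eqref{eq:mu} determines $c_i$. In both cases $c_1=c_2=c_3$, so $N$ is harmonic. With $c_i=1$ we have $\dim G_i=d$, and the $E_i$ all have dimension $d$ or all vanish.

\paragraph{Case $R=0$, canonical form:} For $u_i=g_i+e_i\in G_i\oplus E_i$ put $\mathbf n(u_i)=\frac32|g_i|^2-\half|e_i|^2$, and define
\[
u_1\circ u_2=\tfrac13(g_1g_2+e_1e_2)-(g_1e_2+e_1g_2)\in G_3\oplus E_3 .
\]
Writing $\mathbf n(\cdot,\cdot)$ for the bilinear form with $\mathbf n(u,u)=\mathbf n(u)$, we have
\begin{equation}\label{eq:det}
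N=l_1l_2l_3-\sum l_i\,\mathbf n(u_i)+2\,\mathbf n(u_1\circ u_2,u_3).
\end{equation}
For unit vectors \eqref{eq:norm} gives $|g_1g_2|^2=\frac{27}2$ and $|e_1e_2|^2=|g_1e_2|^2=|e_1g_2|^2=\frac32$. The terms of \eqref{eq:Q} linear in each of $g_1,e_1,g_2,e_2$, with $a=a_2$, give $\ip{g_1g_2}{e_1e_2}=3\ip{g_1e_2}{e_1g_2}$. Together these say that $\mathbf n(u_1\circ u_2)=\mathbf n(u_1)\mathbf n(u_2)$.

Following Kaplansky \cite{Kap}, choose $g_1,g_2$ with $\mathbf n(g_i)=1$, and identify $M_1$ and $M_2$ with $M_3$ by $u_1\mapsto u_1\circ g_2$ and $u_2\mapsto g_1\circ u_2$. These maps preserve $\mathbf n$ and the splitting, so they are Euclidean isometries. Now $M_3$ is a unital composition algebra, and $G_3$ is a positive definite subalgebra $\mathbb A$ of dimension $d$.

If $E_3=0$, then \eqref{eq:det} is Cartan's cubic. Otherwise $M_3$ is the split Cayley--Dickson double of $\mathbb A$, and $d\in\{1,2,4\}$ \cite[Secs.~1.5, 1.6]{SV}. Then $d$ determines $N$ and the metric, and $N$ is not radial by \eqref{eq:Pmu}.

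Thus, under the hypotheses of the theorem, there is at most one non-radial class in each dimension $6d+2$ and none in other dimensions. The cubic $N_d$ satisfies these hypotheses, because the diagonal matrices $S$ form a binary subalgebra. So it represents that class.
\end{proof}

\subsubsection{Special Cases: a Line and a Conic, and a Double Line}

\begin{lemma}\label{lem:conic}
Let $N=lq$ be quasi-minimal on $\R^3$, where $q$ is a non-degenerate quadratic form and the line $l=0$ is not tangent to the conic $q=0$. Then there is a binary subalgebra.
\end{lemma}
\begin{proof}
Write $q=\half\ip{Qx}x$. On the complex conic, \eqref{eq:main} takes the form $l\ip{Q^3x}x=l'\ip{Q^2x}x$ with $l'$ linear. Suppose $Q$ has distinct eigenvalues. Then $q=\ip{Q^2x}x=0$ defines four points spanning $\C^3$, and $\ip{Q^3x}x\neq0$ at each. This forces $l=0$, which is absurd.

So $Q$ has a repeated eigenvalue, and hence an eigenvector $u$ with $l(u)=0$. The reflection in $u^\perp$ preserves $N$, so $u^\perp$ is a subalgebra. On it $q$ is non-degenerate, and $l$ does not divide $q$ because the line is not tangent.
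\end{proof}

\begin{lemma}\label{lem:harm}
An irreducible, essential, harmonic minimal cubic either has a binary subalgebra, or is radial and has a rank 1 element.
\end{lemma}
\begin{proof}
Maximising $|x^2|$ on the unit zeros of $N$ gives a critical $y$. Since $b=0$, we have $\epsilon=0$, $\eta=0$ and $\kappa=3\gamma$. The subalgebra $\spn\{y,\nu\}$ is binary unless $\gamma=0$. In that case $\nu$ has rank 1, and $P=4$ on this subalgebra.

Equations \eqref{eq:R6} and \eqref{eq:R7} give $L^3=L$ and, in the notation of \eqref{eq:split}, $L'^2=-3\alpha^2-2\alpha$. Hence $(\alpha,\beta,L'^2)$ is $(0,\half,0)$ or $(-\half,1,\frac14)$. In both cases \eqref{eq:R2} gives $P=4$, while $P=4L^2$ on $\ker B$. It remains to show that $Bv=Lv=0$ implies $v=0$.

For $a=\nu$, rule \eqref{eq:F} allows only the triples $(\pm1,0,0)$ and $(1,-1,0)$. If $\nu u=\pm u$, then $u^2\in\R\nu$, and the terms of \eqref{eq:Q} quadratic in each of $u$ and $v$ give $\ip{(L_\nu\pm2)(uv)}{uv}=0$. So $uv=0$. As the triple $(0,0,0)$ is excluded, $L_v=0$, and therefore $v=0$.
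\end{proof}

\section{Classification of Minimal Cubics}\label{sec:class}

\subsection{Cubics with Rank 1 Elements}

To a rank 1 element $w$ we attach the quadratic form $q(u)=\half\ip{wu}{u}$, which defines the tangent cone at $w$. The analysis proceeds by its signature.

\begin{lemma}\label{lem:rank1}
An irreducible essential minimal cubic with a rank 1 element is harmonic or has a binary subalgebra.
\end{lemma}
\begin{proof}
Let $w$ be a unit vector of rank 1. In this proof put $L=L_w\ne0$ and $\beta=\Tr L$. For $x=tw+u$ with $u\perp w$, write
\[
N=tq(u)+K(u),\qquad \ell=\beta t+\ell'(u),\qquad \half P=p_0t^2+p_1(u)t+p_2(u),
\]
so that $\ell'=\Delta K$. Let $\cD$ and $\cD_2$ be the derivations along the vector fields $Lu$ and $L^2u$. The coefficients of $t^3$, $t^2$ and $t$ in \eqref{eq:pde} give
\begin{gather}
2L^3-2\beta L^2=p_0L,\label{eq:K3}\\
(\cD^2+\cD_2-2\beta\cD-p_0)K=\ell'|Lu|^2+p_1q,\label{eq:K2}\\
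\mathcal G(K):=\ip{(L-\beta)\nabla K}{\nabla K}+\cD|\nabla K|^2-2\ell'\cD K-p_1K\equiv0\pmod q.\label{eq:K1}
\end{gather}
Write $u=v+z$, with $v$ in the image of $L$ and $z\in V_0=\ker L\cap w^\perp$. By \eqref{eq:K3}, $L$ has at most two non-zero eigenvalues. If it has two, say $\lambda_\pm$ with multiplicities $n_\pm$, then $\beta=\lambda_++\lambda_-$, so $(n_+-1)\lambda_++(n_--1)\lambda_-=0$. Up to the sign of $w$, the following four cases are therefore exhaustive.

\paragraph{Signature $(1,0)$:} Scale $N$ so that $L^2=L$; then $p_0=0$. Put $K_0=K|_{V_0}$, which is non-zero by irreducibility. The terms of \eqref{eq:K2} linear in $z$, with $\ell'=\Delta K$, give $p_1=-2\Delta K_0$ on $V_0$. Then \eqref{eq:K1} at $v=0$ reads $|\nabla K_0|^2=2K_0\Delta K_0$. So $K_0$ has no rank 2 elements and is a cube. For a cube this identity says $9=12$. The case does not occur.

\paragraph{Signature $(n_+,0)$, $n_+\ge3$:} Again take $L^2=L$. The operator in \eqref{eq:K2} multiplies terms of degree $j$ in $v$ by $(j-1)(j+2-2n_+)$, which vanishes only for $j=1$. So $K\equiv\ip v{Q(z)}$ modulo $q$, with $Q$ quadratic. Now \eqref{eq:K1} at $v=0$ gives $(1-n_+)|Q|^2=0$. Hence $q$ divides $N$, and this case does not occur either.

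\paragraph{Signatures $(2,0)$ and $(1,1)$:} We use Schwarz reflection. Suppose the cone contains a subspace $\Pi$ of codimension two, and $\Pi$ contains a rank 2 element. Let $\iota$ be $1$ on $\Pi$ and $-1$ on $\Pi^\perp$. Near that element the cone and its image under $\iota$ are analytic minimal hypersurfaces tangent along $\Pi$. They coincide there, by uniqueness in the Cauchy--Kovalevskaya theorem. By irreducibility $N\circ\iota$ is a multiple of $N$, and comparing gradients gives $N\circ\iota=-N$. Hence $\ell$ vanishes on $\Pi$.

Here $p_0\ne0$, so $K|_{V_0}=0$ by \eqref{eq:K2}, and the cone contains $\ker L$. The term $tq$ is even under the corresponding $\iota$, so $\ker L$ contains no rank 2 element. Thus $N(z'+v)=\half\ip{z'v}v+N(v)$ for $z'\in\ker L$. Every rank 2 element $z'+v$ then lies in the subspace
\[
\{z''+sv:\ z''\in\ker L,\ \half\ip{z''v}v+sN(v)=0\}
\]
of the cone, which has codimension two by irreducibility. So $\ell$ vanishes at all rank 2 elements, and $N$ is harmonic.

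\paragraph{Signature $(n_+,n_-)$, $n_\pm\ge2$:} We may now assume that every rank 1 element is of this kind. Choose $w$ to maximise $P$ among those of unit length. Scale $N$ so that the eigenvalues are $1$ and $-\varrho<0$. Then $\beta=1-\varrho$ and $p_0=2\varrho$. Write $v=p+m$ for the decomposition into the eigenspaces $V_+$ and $V_-$.

We first show that $p_1=0$ on $V_0$. Solve $\nabla_vN(w+v+z)=0$ near $z=0$ for an analytic $v(z)=O(|z|^2)$, and put $\psi(z)=N(w+v(z)+z)=O(|z|^3)$. Since $P(w)\ne0$, equation \eqref{eq:pde} and Euler's identity give $|\psi|\le\text{const}\,(|\nabla\psi|^2+\psi^2)$. Comparing orders of vanishing gives $\psi=0$. So $w+v(z)+z$ has rank 1, and the claim follows from the choice of $w$.

The operator in \eqref{eq:K2} annihilates the monomials of types $pzz$, $mzz$ and $pmz$. On the other types it acts by
\[
\begin{array}{ccccccc}
zzz&ppz&mmz&ppp&mmm&ppm&pmm\\\hline
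-2\varrho&2(1+\varrho)&2\varrho(1+\varrho)&2(3+2\varrho)&2\varrho(2+3\varrho)&2&2\varrho^2
\end{array}
\]
So the corresponding part of $K$ lies in the ideal $(|p|^2,|m|^2)$. Its terms linear in $z$ are $\ell'(z)(|p|^2+\varrho|m|^2)/(2+2\varrho)$. Taking the Laplacian gives $(1+\varrho)\ell'(z)=(n_++\varrho n_-)\ell'(z)$, so $\ell'(z)=0$. Therefore
\[
K=\sigma q+K',\qquad K'=\half h|p|^2+\half k|m|^2+\ip{\omega(p,m)}z+\half\ip{A_vz}z .
\]
Here $\sigma=\sigma_++\sigma_-$, the forms $\sigma_+,h$ are linear in $p$, the forms $\sigma_-,k$ are linear in $m$, the map $\omega$ is bilinear, and $A_v$ is symmetric and linear in $v$. We identify linear forms with vectors. From \eqref{eq:K2},
\begin{align*}
\ell'&=2\sigma(Lu)+\beta\sigma+\tfrac{3+2\varrho}{1+\varrho}h+\tfrac{2+3\varrho}{1+\varrho}k,&
p_1&=6\varrho\sigma+2\varrho\tfrac{3+2\varrho}{1+\varrho}h-2\tfrac{2+3\varrho}{1+\varrho}k .
\end{align*}
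Let $\mathcal G(K')$ be formed with the parts of $\ell'$ and $p_1$ that do not involve $\sigma$. Expanding \eqref{eq:K1}, and using \eqref{eq:K2} for $K'$, gives
\begin{equation}\label{eq:G}
\mathcal G(K')+2|Lu|^2\partial_\sigma K'-2\sigma(Lu)\cD K'-2\varrho\sigma K'\equiv0\pmod q .
\end{equation}

\emph{(a) Suppose $(h,k)\ne0$.} Put $f=w+\sigma+h$. For $x=p-\ip fpw$ we have $x^2=|p|^2f$ and
\[
\ip x{f^2}=2|f|^2\ip fp+\varrho|\sigma_-|^2h(p),\qquad \ell(x)=2\ip fp+\tfrac{\varrho^2}{1+\varrho}h(p).
\]
So \eqref{eq:main} at $x$, and its analogue for $V_-$, give
\begin{equation}\label{eq:hk}
\begin{split}
h\ne0\ &\Rightarrow\ |\sigma_-|^2=\varrho\,(1+|\sigma_++h|^2),\\
k\ne0\ &\Rightarrow\ \varrho^3|\sigma_+|^2=\varrho^2+|k-\varrho\sigma_-|^2 .
\end{split}
\end{equation}
The part of \eqref{eq:G} at $z=0$ that is odd in $m$ gives the identity of bilinear forms
\begin{equation}\label{eq:odd}
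\varrho\,h\sigma_-+\sigma_+k+\tfrac{1-\varrho}{1+\varrho}\,hk=0 .
\end{equation}
By \eqref{eq:hk} and \eqref{eq:odd}, all of $h,k,\sigma_\pm$ are non-zero. Moreover $h,\sigma_+$ are multiples of one unit vector $e_+$, and $k,\sigma_-$ of one unit vector $e_-$. We now regard them as numbers, with signs chosen so that $\sigma_+<0<\sigma_-$. With $r=\sqrt\varrho$, the relations \eqref{eq:hk} are parametrised by
\[
\sigma_++h=\sinh\phi,\quad \sigma_-=r\cosh\phi,\quad k-\varrho\sigma_-=\varrho\sinh\phi',\quad r\sigma_+=-\cosh\phi' .
\]
Then \eqref{eq:odd} becomes $\cosh(\phi+\phi')\big(2r\sinh(\phi-\phi')+1-r^2\big)=0$. Hence $e^{\phi-\phi'}=r$, and
\[
rh=k/\varrho=H:=e^\phi(1+\varrho)/(2r).
\]
Pair \eqref{eq:V} at $x=e_+-\ip f{e_+}w$ with $x'=e_--\sigma_-w$, which is orthogonal to $f$. With $z_0=\omega(e_+,e_-)$, we have $xx'=\varrho he_-+z_0$ and $xf=|f|^2e_++\ip f{e_+}f+\sigma_-xx'$. The result is
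\[
2|z_0|^2=\frac{k\sigma_-}\varrho+\varrho h(\sigma_++h)-\frac{2\varrho^2h^2}{1+\varrho}=rHe^\phi-\frac{2\varrho H^2}{1+\varrho}=0 .
\]
So $\spn\{w,e_+,e_-\}$ is a subalgebra. In the corresponding coordinates $t,p,m$,
\[
2N=(p+rm)\big((t+\sigma)(p-rm)+h(p^2-rpm+r^2m^2)\big).
\]
The conic is non-degenerate and crosses the line transversally at $w$. Lemma~\ref{lem:conic} gives a binary subalgebra.

\emph{(b) Suppose $h=k=0$ and $\omega\ne0$.} Put $\tau=t+\sigma$. The cubic $\tau q$ satisfies \eqref{eq:pde}, with the same $\ell$, since both its factors define minimal cones. Subtracting its equation from \eqref{eq:pde} at $z=0$ leaves
\[
\beta\tau|\omega|^2+2q\ip{\omega}{\omega(\sigma_+,m)+\omega(p,\sigma_-)}+\ip{A_v\omega}\omega-2\sigma(Lv)|\omega|^2\equiv0\pmod{\tau q},
\]
where $\omega=\omega(p,m)$. Thus $q$ divides the bihomogeneous form $\beta|\omega|^2$, so $\beta=0$, and the remaining terms sum to zero. Their parts of bidegree $(1,4)$ and $(4,1)$ in $(p,m)$ give $\omega(\sigma_+,m)=\omega(p,\sigma_-)=0$. What is left says that $\ip{A_v\omega}\omega=2\sigma(Lv)|\omega|^2$.

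On the other hand, the terms of \eqref{eq:G} linear in $z$ now give $A_p\omega=\sigma(p)\omega$ and $A_m\omega=-\sigma(m)\omega$. Hence $\ip{A_v\omega}\omega=\sigma(Lv)|\omega|^2$. So $\sigma=0$, and $N$ is harmonic.

\emph{(c) Suppose $h=k=0$ and $\omega=0$.} Then $A\ne0$ by irreducibility, and $\ell'=\Delta K$ gives $\Tr A_v=0$. The terms of \eqref{eq:G} quadratic in $z$ give a symmetric operator $\pi$ on $V_0$ such that
\begin{equation}\label{eq:A}
(1+\varrho)\big(A_v^2-\lambda\sigma(v)A_v\big)=|v|^2\big(\lambda\pi-\lambda^2A_\sigma\big)\qquad\text{if }Lv=\lambda v,\ \lambda\ne0 .
\end{equation}
Taking traces shows that $\Tr A_v^2$ is constant on each of the unit spheres of $V_\pm$. More precisely, the coefficient of $A_v^2-\lambda\sigma(v)A_v$ in \eqref{eq:G} is $2\lambda-\beta$, so the factor $1+\varrho$ in \eqref{eq:A} is to be taken with the sign of $\lambda$. Thus $(1+\varrho)\Tr A_v^2=|\lambda||v|^2\Tr\pi$, and $\Tr\pi>0$.

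The terms quartic in $z$ give $\varrho\sum\ip{A_{p_i}z}z^2=\sum\ip{A_{m_j}z}z^2$, where the sums run over orthonormal bases of $V_\pm$. Applying the Laplacian twice gives $\varrho\sum\Tr A_{p_i}^2=\sum\Tr A_{m_j}^2$. So $n_+=n_-$ and $\beta=0$.

Suppose $\sigma_+\ne0$, and take a unit $p\perp\sigma_+$ in $V_+$. By \eqref{eq:A},
\[
\{A_p,A_{\sigma_+}\}=|\sigma_+|^2A_p,\qquad A_{\sigma_+}^2-|\sigma_+|^2A_{\sigma_+}=|\sigma_+|^2A_p^2 .
\]
Let $z$ be a unit eigenvector of $A_p$. If its eigenvalue is non-zero, the first relation gives $\ip{A_{\sigma_+}z}z=\half|\sigma_+|^2$. Otherwise the second gives $\ip{A_{\sigma_+}z}z\ge0$. As $A_p\ne0$, this contradicts $\Tr A_{\sigma_+}=0$. In the same way $\sigma_-=0$, and $N$ is harmonic.
\end{proof}

\subsection{Cubics without Rank 1 Elements}

We shall argue by descent through subalgebras, so in this subsection $N$ is only quasi-minimal. The notation is that of Section~\ref{sec:red}.

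\begin{lemma}\label{lem:closure}
Let $y$ be critical with $\ell(y)=0$, and put $\cS=\bigcup_k\cS_k$. Then $\R y\oplus\R\nu\oplus\cS$ is a subalgebra.
\end{lemma}
\begin{proof}
We must show that $\cS*\cS\subset\cS$. By \eqref{eq:R1}, $BL=-LB$ up to words without $L$, so $\cS_k=L^k\cS_0+\cS_{k-1}$. Write $X\sim Y$ if $X-Y$ is a combination of words containing $L$ at most twice and operators with image in $\cS_1$. Then
\begin{align}
C_{B\eta}&\sim-\{B,C_\eta\},\label{eq:c1}\\
C_{B^2\eta}&\sim BC_\eta B+\theta C_\eta+L^3.\label{eq:c2}
\end{align}
The first is \eqref{eq:R6}. For the second, put $u=\eta$ in \eqref{eq:R8} and substitute \eqref{eq:c1} and \eqref{eq:R7}.

\paragraph{The chain stops at $\cS_3$:} Work first modulo $\cS_2$. By \eqref{eq:R5}, $\eta*\eta\equiv0$. Applying \eqref{eq:c1} and \eqref{eq:c2} to $\eta$ gives $\eta*B\eta\equiv0$ and $\eta*B^2\eta\equiv L^3\eta$. Now \eqref{eq:c1} applied to $B^2\eta$ gives $B\eta*B^2\eta\equiv-BL^3\eta$, while \eqref{eq:c2} applied to $B\eta$ gives $B\eta*B^2\eta\equiv0$. So $BL^3\eta\in\cS_2$, and hence $L^4B^2\eta\in\cS_3$.

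Let $\eta_0$ be the projection of $\eta$ to $\ker B$. By \eqref{eq:R5}, $\eta-\eta_0$ is a multiple of $B^2\eta$, and $\theta\eta_0=\theta\eta-B^2\eta$. So \eqref{eq:c2} gives $\theta\eta_0*L^j\eta_0\in-L^{j+3}\eta_0+\cS_{j+2}$ for $j=0,1$. Inserting this in $\theta$ times \eqref{eq:R8}, with $u=v=\eta_0$, gives $3L^4\eta_0\in\cS_3$. Therefore $L^4\eta\in\cS_3$ and $\cS=\cS_3$.

\paragraph{Closure:} Let $c(u,v)$ be the component of $u*v$ orthogonal to $\cS$. We show by induction on $k$ that $c(\cS_i,\cS_j)=0$ for $i+j\le k$. Assume this for $i+j<k$, and put $c_k(u,v)=c(u,L^kv)$ for $u,v\in\cS_0$. By \eqref{eq:R8}, $c(L^iu,L^{k-i}v)=(-1)^ic_k(u,v)$. So it suffices to prove $c_k=0$, and we have $c_k(v,u)=(-1)^kc_k(u,v)$. From \eqref{eq:c1} and \eqref{eq:c2},
\begin{align*}
c_k(B\eta,v)&=-(-1)^kc_k(\eta,Bv)-Bc_k(\eta,v),\\
c_k(B^2\eta,v)&=(-1)^kBc_k(\eta,Bv)+\theta c_k(\eta,v).
\end{align*}
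If $c_k(\eta,\eta)=0$, these with $v=\eta$ give $c_k(\eta,\cS_0)=0$, and then $c_k=0$.

Now $c_k(\eta,\eta)$ vanishes for odd $k$ by skew-symmetry, for $k=0$ by \eqref{eq:R5}, and for $k\ge4$ because $\cS=\cS_3$. For $k=2$, take the coefficient of $t^2$ in \eqref{eq:V} at $x=\nu+t\eta$, and project it orthogonally to $y$, $\nu$ and $\cS$. By \eqref{eq:R2}, \eqref{eq:R5} and the inductive hypothesis, only
\[
4\eta(\eta\nu^2)+8\eta(\nu(\nu\eta))+2\nu^2\eta^2+4(\nu\eta)^2
\]
contributes. Its projection is $(-16+8-8-4)\,c_2(\eta,\eta)$, so $c_2(\eta,\eta)=0$.
\end{proof}

\begin{lemma}\label{lem:plane}
Suppose $\dim V\ge3$ and there are no rank 1 elements. Then $N$ has a non-zero complex singular point. Moreover there are orthonormal critical elements $e_1,e_2$ and a unit vector $\nu$ with $e_1e_2=0$ and $e_i^2=\phi_i\nu$, $\phi_i>0$.
\end{lemma}
\begin{proof}
Suppose there is no complex singular point. Then the components of $x^2$ form a regular sequence, generating an ideal $J$. We use three standard facts \cite{BH}: all syzygies of the sequence have coefficients in $J$; the socle of $\C[V]/J$ lies in degree $\dim V$; and $J^2/J^3$ is free over $\C[V]/J$ on the products of the generators.

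Equation \eqref{eq:main} is the syzygy $\ip{3x^3-3\ell(x)x^2-P(x)x}{x^2}=0$. So the components of $P(x)x$ lie in $J$. As $\dim V>2$, it follows that $P(x)=\ip a{x^2}$ for some $a$. Then $\ip{(3L_x-3\ell(x)-a\odot x)x^2}{x^2}=0$, and the linear matrix in brackets must vanish. Hence $18N=(3\ell+\ip ax)|x|^2$, which is singular. This is a contradiction.

Let $u+iv$ be a singular point. Then $u,v$ are independent, $u^2=v^2\ne0$ and $uv=0$. So they span a plane $F$ in the cone on which the unit normal $\nu(x)=x^2/|x^2|$ is constant. Such planes form a compact set. Choose one that maximises the determinant $\phi_1\phi_2$ of the positive quadratic form $|x^2|$ on $F$, and let $e_1,e_2$ be an orthonormal eigenbasis of this form.

By \eqref{eq:main}, the flow $\dot x=2(x\nu-\ell(x)\nu)$ preserves the cone. By \eqref{eq:V}, $\dot\nu$ is the component of $b-\nu^2$ orthogonal to $\nu$. This does not depend on $x$, so all points of $F$ obey one linear differential equation. Thus the flow carries $F$ through planes of the same kind. At a unit vector $x$ the derivative of $|x^2|/|x|^2$ is $4|(x\nu)^\perp|^2$, where $\perp$ denotes the component orthogonal to $x$ and $\nu$. Hence the derivative of $\log\phi_1\phi_2$ is $4\sum|(e_i\nu)^\perp|^2/\phi_i$. It vanishes by maximality, so both $e_i$ are critical.
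\end{proof}

\begin{lemma}\label{lem:smooth}
A quasi-minimal cubic with $\dim V\ge2$ and no rank 1 elements has a binary subalgebra.
\end{lemma}
\begin{proof}
We may assume that $V$ has no proper subalgebra of dimension at least two. If $\dim V=2$, then $V$ is binary, since a repeated factor would give a rank 1 element. If $\dim V=3$, the plane cubic contains the line joining two conjugate singular points. The residual conic is non-degenerate, as there is no rank 1 element, so Lemma~\ref{lem:conic} applies.

Let $\dim V\ge4$. We find a proper subalgebra of dimension at least two, which is a contradiction. Take $F=\spn\{e_1,e_2\}$ from Lemma~\ref{lem:plane}. Suppose first that $\ell|_F=0$, and apply Lemma~\ref{lem:closure} to $y=e_1$. The vector $e_2$ is a common eigenvector of $B$ and $L$, orthogonal to $\eta$. So the resulting subalgebra is orthogonal to $e_2$, and is proper.

Suppose then that $\ell|_F\ne0$. Put $T'=(F+\R\nu)^\perp$, and let $\eta'$ be the component of $\nu^2$ in $T'$. It suffices to prove $F\eta'=0$, for then Lemma~\ref{lem:red}(ii) applies to one of the $e_i$.

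The vector $w=e_1/\sqrt{\phi_1}+ie_2/\sqrt{\phi_2}$ has $w^2=0$. So \eqref{eq:M} gives $4L_w^3-4\ell(w)L_w^2=P(w)L_w$. Applying this to $\bar w$ gives $P(w)=4(\phi_1-\phi_2)$. Now take the $T'$-component of the coefficient of $t^2$ in \eqref{eq:V} at $x=w+t\nu$. By \eqref{eq:R3}, it reads
\[
4L_w^2\eta'+4\ell(w)L_w\eta'+4(\phi_1-\phi_2)\eta'=P(w)\eta'+4\ell(w)L_w\eta' .
\]
Hence $L_w^2\eta'=0$. If $\phi_1\ne\phi_2$, then $P(w)\ne0$, so $L_w\eta'=0$ as required.

If $\phi_1=\phi_2$, scale both to $1$. Then every unit $y\in F$ is critical, with the same $\nu$, $\gamma$ and $\kappa$. For it $\epsilon=\ell(y)$ and $\eta=\eta'+b_F-\epsilon y$, where $b_F$ is the component of $b$ in $F$. By \eqref{eq:R4}, $(2+\kappa)\ell(y)^3$ agrees with a linear form on the unit circle of $F$. So $\kappa=-2$. Let $B_y$ be the restriction of $L_y$ to $T'$. By \eqref{eq:R1} and \eqref{eq:R2},
\[
\Psi=[B_yB_yL]-3\gamma B_y^2=B_y^2\big(L-3\gamma-2B_y^2+2\ell(y)B_y\big)
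\]
is independent of the unit vector $y$. Choose the basis so that $\ell(e_2)=0$. Taking $y=e_2$ shows that $\Psi$ commutes with $L$. Hence so does $\ell(y)B_y^3$, and therefore so does every $B_y$. It follows that
\[
\Psi=3B_y^2(L-\gamma),\qquad B_y\big(B_y^2-\ell(y)B_y+L\big)=0 .
\]
Suppose $\zeta=e_2\eta'\ne0$. By \eqref{eq:R5}, $B_{e_2}^2\zeta=\theta\zeta$ with $\theta=-\half(1+\gamma)>0$. So $L\zeta=-\theta\zeta$, and $-\theta\ne\gamma$. Since $\Psi$ is constant, $B_y^2\zeta=\theta\zeta$ for all unit $y$. The last relation displayed then gives $\ell(y)\theta\zeta=0$, a contradiction. So $e_2\eta'=0$. The real part of $L_w^2\eta'=0$ gives $|e_1\eta'|=|e_2\eta'|$, and therefore $F\eta'=0$.
\end{proof}

\subsection{Explicit Representatives}

\begin{theorem}\label{thm:main}
Every irreducible minimal cubic is harmonic. After removing unused variables, it is congruent to a cubic in exactly one of the following classes:
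\begin{enumerate}
\item Radial
\begin{enumerate}
\item without rank 1 elements: Cartan's cubics $\det S$ on $\R^5$, $\R^8$, $\R^{14}$ and $\R^{26}$;
\item with rank 1 elements.
\end{enumerate}
\item Non-radial
\begin{enumerate}
\item $N_1=\det S+\frac16a^*Sa$ on $\R^8$, with $\mathbb A=\R$;
\item $N_2=\det S+\frac16a^*Sa$ on $\R^{14}$, with $\mathbb A=\C$;
\item $N_4=\det S+\frac16a^*Sa$ on $\R^{26}$, with $\mathbb A=\mathbb H$.
\end{enumerate}
\end{enumerate}
In particular, Cartan's cubics are the only irreducible minimal cubics whose gradient vanishes at no non-zero real point.
\end{theorem}
\begin{proof}
We may assume that $N$ is essential. If it has a binary subalgebra, Theorem~\ref{thm:binary} applies. If not, it has a rank 1 element by Lemma~\ref{lem:smooth}, is harmonic by Lemma~\ref{lem:rank1}, and is radial by Lemma~\ref{lem:harm}. For the last statement, note that an unused direction has rank 1, and that each $N_d$ has rank 1 elements by Theorem~\ref{thm:new}.
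\end{proof}

Tkachev proved that a radial minimal cubic in more than $72$ variables is of Clifford type \cite{TkClass}, \cite[Ch.~6]{NTV}. This means that it is congruent to $\sum z_i\ip{A_iy}{y}$, where the $A_i$ are traceless symmetric matrices with $\{A_i,A_j\}=2\delta_{ij}$. By Theorem~\ref{thm:main}, the same conclusion holds for every irreducible essential minimal cubic in more than $72$ variables, with no assumption on the weight.

\end{document}
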